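\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\RP}{\mathbb R\mathrm P^{2}}
\newcommand{\Mod}{\mathcal M}
\newcommand{\cMod}{\check{\mathcal M}}
\newcommand{\YY}{\mathcal Y}
\newcommand{\xx}{\mathbf x}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cgen}[1]{\overline{\langle #1\rangle}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{deft}{Definition}

\title{On conjugacy $p$-separability of pure braid groups\\ of nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two pure braids on a compact nonorientable surface are conjugate as soon as their
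images in every finite $2$-group are conjugate. This strengthens the theorem of Bellingeri and
Gervais on residual $2$-finiteness, and holds for every such surface and every number of strands.
We also describe centralisers in the pro-$2$ completion, and determine all groups between the pure
and the full braid group, and all primes, for which the result holds. The same proof applies, for
every prime, to orientable surfaces of positive genus. The main tool is a Lefschetz formula for
tuples of periodic points, in which certain maximal terms cannot cancel.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected surface, with or without boundary. The fundamental groups of the
spaces of ordered and of unordered $n$-tuples of distinct points of $M$ are the \emph{pure braid
group} $P_n(M)$ and the \emph{braid group} $B_n(M)$.

Let $p$ be a prime. A group is \emph{residually $p$-finite} if each nontrivial element survives in
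some finite $p$-quotient. It is \emph{conjugacy $p$-separable} if any two nonconjugate elements
remain nonconjugate in some finite $p$-quotient. The first property is the case of the second in
which one of the two elements is trivial. It is strictly weaker, as the integral Heisenberg group
shows. Following Toinet~\cite{T}, a group is \emph{hereditarily conjugacy $p$-separable} if all its
subnormal subgroups of $p$-power index are conjugacy $p$-separable.

\smallskip
For $M$ orientable of positive genus, $P_n(M)$ is residually $p$-finite for every $p$
\cite{BGG,BB}. For a nonorientable surface $N\neq\RP$, Bellingeri and Gervais~\cite{BG} proved that
$P_n(N)$ is residually $2$-finite. The projective plane was added by Guaschi and de Miranda e
Pereiro~\cite{GP}. Darn\'e and Suciu~\cite[Section~8]{DS} treated surfaces of infinite type and
showed that odd primes fail for $n\geq2$. These results separate a braid from the identity.
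Conjugacy $p$-separability is known for one strand, by the work of Paris~\cite{P} and
Wilkes~\cite{W} on surface groups. Our aim is to obtain it for any number of strands.

\begin{thm}\label{thm:main}
For every compact connected nonorientable surface $N$ and every $n\geq1$, the group $P_n(N)$ is
hereditarily conjugacy $2$-separable.
\end{thm}

Finite $2$-groups being nilpotent, we get:

\begin{cor}
Two elements of $P_n(N)$ which are conjugate modulo every term of the lower central series are
conjugate.
\end{cor}

Write $\wh G$ for the pro-$p$ completion of a group $G$, and denote closures by a bar. By
Lemma~\ref{lem:C} below, Theorem~\ref{thm:main} is a case of the following statement.

\begin{thm}\label{thm:general}
Suppose that $M$ is nonorientable and $p=2$, or that $M$ is orientable of positive genus and $p$ is
any prime. Let $G$ be a subgroup of $B_n(M)$ containing $P_n(M)$ with index a power of $p$. Then
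$G$ embeds in $\wh G$ and, for $\beta\in G$ and $f\in\wh G$,
\[
f\beta f^{-1}\in G\quad\Longrightarrow\quad f\in G\cdot\ol{C_G(\beta)}.
\]
In particular $G$ is hereditarily conjugacy $p$-separable, and
$C_{\wh G}(\beta)=\ol{C_G(\beta)}$.
\end{thm}

In the nonorientable case, no other prime and no other intermediate group can be allowed.

\begin{cor}\label{cor:sharp}
Let $N$ be nonorientable, $n\geq2$ and $P_n(N)\leq G\leq B_n(N)$. The following are equivalent:
\emph{(i)} $G$ is residually $p$-finite; \emph{(ii)} $G$ is hereditarily conjugacy $p$-separable;
\emph{(iii)} $p=2$ and $G/P_n(N)$ is a $2$-group.
\end{cor}

Several ideas in the proof come from earlier work. Liu~\cite{L1,L2} used twisted Lefschetz numbers
to match the periodic orbits of profinitely equivalent pseudo-Anosov suspensions. Xu~\cite{X}
combined this with virtual fibring to match closed curves of a fibre, on the way to profinite
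rigidity. Those arguments have all finite covers at their disposal. We have only $p$-covers, and
instead we puncture the surface at many periodic points at once. Traces for tuples of fixed points
were studied by Jiang and Zheng~\cite{JZ}, and our quadrilaterals are a version of Fried's
transverse pairs of pants~\cite{Fr}. The study of curves through the homology and the intersection
forms of covers follows Boggi and Zalesskii~\cite{BZ1}; see also~\cite{WX}. We do not address
simultaneous conjugacy, nor the separation of conjugacy classes of $B_n(N)$ by arbitrary finite
quotients.

\medskip
Here is the plan. Section~\ref{sec:curves} gives a criterion for a limit of homeomorphisms to send
the loops of a subsurface to genuine loops. In Section~\ref{sec:pA} we show that a conjugating
element has this property on each pseudo-Anosov piece, up to a power of the monodromy
(Theorem~\ref{thm:pA}). In Section~\ref{sec:fix} we prove, by induction on the strands, that a
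pro-$p$ braid with this property agrees on the subsurface with a genuine braid
(Theorem~\ref{thm:fix}). Section~\ref{sec:general} deals with Dehn twists and periodic pieces and
ends the proofs.

\section{Closed curves in pro-$p$ completions}\label{sec:curves}

\subsection{On conjugacy $p$-separable groups}

The words ``open'' and ``closed'' refer to the pro-$p$ topology. The open subgroups are the
subnormal subgroups of $p$-power index, and a \emph{$p$-cover} is a cover defined by an open
subgroup. A subgroup $H$ of $G$ is \emph{well embedded} if it is closed and $\wh H\to\wh G$ is
injective. The next lemma is well known; compare~\cite{Mi,T}.

\begin{lem}\label{lem:C}
A finitely generated residually $p$-finite group $G$ is hereditarily conjugacy $p$-separable if and
only if, for $g\in G$ and $v\in\wh G$, the relation $vgv^{-1}\in G$ implies
$v\in G\,\ol{C_G(g)}$.
\end{lem}

\begin{proof}
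The conclusion says that $v$ is a limit of elements $u\in G$ with $ugu^{-1}=vgv^{-1}$. If $v$ lies
in the closure of an open subgroup, these $u$ eventually lie in that subgroup. This gives one
implication. Conversely, let $K$ be open and normal and write $v=uk$ with $u\in G$, $k\in\ol K$.
Since $K\gen g$ is conjugacy $p$-separable, $kgk^{-1}=k_0gk_0^{-1}$ for some $k_0\in K$. Then
$uk_0$ is a conjugator congruent to $v$ modulo $\ol K$.
\end{proof}

Let $\pi$ be a nonabelian free group of finite rank or the group of a closed orientable hyperbolic
surface. By \cite[Theorems 3.2 and 4.1]{P}, $\pi$ and its open subgroups are conjugacy
$p$-separable. Centralisers of nontrivial elements are cyclic. So for $g\in\pi\setminus\{1\}$ and
$v\in\wh\pi$,
\begin{equation}\label{eq:paris}
vgv^{-1}\in\pi\ \Longrightarrow\ v\in\pi\cgen g,\qquad\text{and}\qquad
C_{\wh\pi}(g)=\ol{C_\pi(g)}.
\end{equation}
A nontrivial closed subgroup of $\cgen g$ contains a nontrivial power of $g$, so $\wh\pi$ has
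trivial centre.

\begin{lem}\label{lem:triple}
Let $\pi$ be free. Let $g\in\pi\setminus\{1\}$ not be a proper power, and let each of
$h_1,h_2\in\pi$ be trivial or not commute with $g$. If $s,t_1,t_2\in\Z_p$ and
$h_1^{t_1}g^sh_2^{t_2}\in\pi$, then $s\in\Z$.
\end{lem}

\begin{proof}
We may assume that $g$ is cyclically reduced in a basis. Let $\Theta$ be a finite $p$-quotient of
$\pi$. Each $v\in\pi$ traces a $1$-chain $[v]$ from the origin of the Cayley graph of $\Theta$. One
has $[vw]=[v]+v[w]$, and $v\mapsto[v]$ extends continuously to $\wh\pi$, with coefficients in
$\Z_p$.

In the Cayley tree of $\pi$, the edges of the path $g$ lie in distinct $\gen g$-orbits. As
$\gen g$ is a centraliser, it is closed, so this remains true for $\Theta$ large enough. Let $e$ be
the first edge of the path and $d$ the order of $g$ in $\Theta$. Each of the $d$ edges of
$\gen g e$ has coefficient $\pm1$ in $[g^d]$. Writing $s=s_0+ds_1$ with $s_0\in\Z$, we have
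$[g^s]=[g^{s_0}]+s_1[g^d]$.

By hypothesis the chain $h_1^{-t_1}[h_1^{t_1}]+[g^s]+g^s[h_2^{t_2}]$ is integral. The chain
$[h_i^{t_i}]$ is supported on at most $|h_i|$ orbits of $\gen{h_i}$, where $|h_i|$ is the word
length. Each of them meets $\gen ge$ in at most $|\gen g\cap\gen{h_i}|$ edges, the intersection
being taken in $\Theta$. If $h_i\neq1$, no nontrivial power of $g$ commutes with $h_i$ in $\pi$, so
for large $\Theta$ this number is an arbitrarily small fraction of $d$. Hence some edge of
$\gen ge$ occurs only in the middle term, and $s_1\in\Z$.
\end{proof}

Passing to roots and using~\eqref{eq:paris}, we deduce:

\begin{cor}\label{cor:two}
Let $g,h$ be noncommuting elements of a free group $\pi$ of finite rank. An element of $\wh\pi$
which conjugates both into $\pi$ lies in $\pi$. If neither is a proper power, $\gen g\gen h$ is
closed.
\end{cor}

\subsection{Notations for mapping classes}

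Until the end of Section~\ref{sec:pA}, $X$ is a closed surface $\bar X$ minus a finite nonempty
set, with a complete hyperbolic metric of finite area, and $\pi=\pi_1X$. We take $p=2$ if $X$ is
nonorientable. A \emph{subsurface} is closed as a subset and has compact boundary. It is
\emph{essential} if no boundary curve is contractible. An \emph{elevation} of a simple closed curve
to a cover is a component of its preimage.

Let $\Mod(X)$ be the group of isotopy classes of all homeomorphisms of $X$. Let $I_p(X)$ be the
subgroup acting trivially on $H_1(X;\FF_p)$, on the punctures, and on the orientation if there is
one. We denote by $\cMod(X)$ the completion of $\Mod(X)$ for the topology in which $I_p(X)$ is open
and carries its pro-$p$ topology. It is a profinite group, and contains $\Mod(X)$ by
\cite[Theorem~1.4]{P}. Let $\Mod(X,*)\subset\operatorname{Aut}(\pi)$ be the based mapping class
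group, and $\cMod(X,*)$ its closure in $\cMod(X\setminus\{*\})$.

We shall use the following classical fact:
\begin{equation}\label{eq:unip}
\parbox{.85\textwidth}{a group of automorphisms of a finitely generated group $H$ which acts on
$H_1(H;\FF_p)$ through a $p$-group acts through a $p$-group on every characteristic finite
$p$-quotient of $H$.}
\end{equation}
The preimage of $I_p(X)$ in $\Mod(X,*)$ contains $I_p(X\setminus\{*\})$ as a normal subgroup of
$p$-power index. So $\cMod(X,*)$ acts on $\wh\pi$ and, since $\wh\pi$ has trivial centre, the
sequence
\[
1\to\wh\pi\to\cMod(X,*)\to\cMod(X)\to1
\]
is exact. By~\eqref{eq:unip} again, lifting to a characteristic $p$-cover $X'$ extends to a
continuous homomorphism $\cMod(X,*)\to\cMod(X',*)$. If $X'$ is orientable, the resulting action on
$H_1(X';\Z_p)$ preserves the intersection form up to sign.

\begin{deft}
An element $f\in\cMod(X)$ is \emph{discrete on} a closed curve, or on a connected subsurface, if
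some lift $F\in\cMod(X,*)$ of $f$ sends the corresponding subgroup of $\pi$ into $\pi$. It is
discrete on a disconnected subsurface if it is so on each component.
\end{deft}

\subsection{Filling curves}

\begin{prop}\label{prop:fill}
Let $X$ be orientable and let $Y$ be a connected essential subsurface with nonabelian group, filled
by finitely many closed geodesics. If $f\in\cMod(X)$ is discrete on each of them, it is discrete on
$Y$.
\end{prop}

\begin{proof}
Let $F$ be a lift of $f$, and write $\ell_g$ for the axis of a hyperbolic element $g$. We first
prove:
\begin{equation}\label{eq:cross}
\parbox{.85\textwidth}{if $\ell_g$ crosses $\ell_h$, if $F(g)=g'\in\pi$ and if $F(h)=vh'v^{-1}$
with $h'\in\pi$, $v\in\wh\pi$, then $v\in\cgen{g'}\,\pi\,\cgen{h'}$.}
\end{equation}
Let $g_0,h_0$ generate the centralisers of $g,h$. The $u\in\pi$ such that $u\ell_h$ crosses
$\ell_g$ form finitely many double cosets $\gen{g_0}u\gen{h_0}$. By Corollary~\ref{cor:two}, a deep
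enough open characteristic subgroup $\pi_0$ meets only the trivial one, and the crossings given by
that double coset all have the same sign. Hence powers of $g$ and $h$ lying in $\pi_0$ have nonzero
intersection number in $H_1(\pi_0)$. The same is then true of $g'$ and $uh'u^{-1}$, for
$u\in\pi\cap v\ol{\pi_0}$. So $u\ell_{h'}$ crosses $\ell_{g'}$ for some $u\in\pi\cap v\ol{\pi_0}$.
These $u$ lie in finitely many double cosets $\gen{g'}u\gen{h'}$, independent of $\pi_0$.
Shrinking $\pi_0$ gives~\eqref{eq:cross}.

Let $\mathcal B\subset\pi_1Y$ be the union of the conjugacy classes of the given geodesics. The
union of its axes is connected. Take $g,h\in\mathcal B$ with crossing axes. By~\eqref{eq:cross} we
can choose $F$ so that $H=\pi\cap F^{-1}(\pi)$ contains both.

Suppose that the axis of $k\in\mathcal B$ crosses the axis of some $g_1\in H$. Take $u\in H$ not
commuting with $g_1$. For large $j$, the axis of $g_2=g_1^jug_1^j$ is close to $\ell_{g_1}$, so it
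crosses $\ell_k$ too. With $g_i'=F(g_i)$, statement~\eqref{eq:cross} gives
\[
F(k)=g_1'^{\,s_1}k_1g_1'^{\,-s_1}=g_2'^{\,s_2}k_2g_2'^{\,-s_2},\qquad k_i\in\pi,\ s_i\in\Z_p.
\]
By~\eqref{eq:paris}, $g_2'^{\,-s_2}g_1'^{\,s_1}k_1^t\in\pi$ for some $t\in\Z_p$. Neither $g_2'$ nor
$k_1$ commutes with $g_1'$. Lemma~\ref{lem:triple}, applied to the root of $g_1'$, gives
$g_1'^{\,s_1}\in\pi$. So $k\in H$, and by connectedness $\mathcal B\subset H$. Finally, for
$u\in\pi_1Y$ the element $F(u)$ conjugates $F(g)$ and $F(h)$ into $\pi$, so it lies in $\pi$ by
Corollary~\ref{cor:two}.
\end{proof}

\section{The case of pseudo-Anosov pieces}\label{sec:pA}

We refer to~\cite{FM,FLP} for Nielsen--Thurston theory; on a nonorientable surface one applies it
to the orientation cover. A \emph{pseudo-Anosov piece} of $\phi\in\Mod(X)$ is a component of the
complement of an open tubular neighbourhood of the canonical reduction system, on which a power of
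$\phi$ is pseudo-Anosov. This section is devoted to the following result.

\begin{thm}\label{thm:pA}
Let $\phi,\psi\in\Mod(X)$ and $f\in\cMod(X)$ satisfy $f\phi f^{-1}=\psi$, and let $Y$ be a
pseudo-Anosov piece of $\phi$. Then $\psi$ has a pseudo-Anosov piece, and $f\xi$ is discrete on $Y$
for some $\xi\in\cgen\phi$.
\end{thm}

\subsection{Standard classes}

Let $X$ be orientable. We call $\phi$ \emph{standard} if:
\begin{itemize}
\item it preserves the orientation, each puncture, and each side of each canonical reduction curve;
\item it is the identity or pseudo-Anosov on each piece;
\item each end and each singularity of a pseudo-Anosov piece is fixed and has at least two prongs,
all of them fixed.
\end{itemize}

It is enough to prove Theorem~\ref{thm:pA} for standard $\phi$ and $\psi$. Indeed, take an
orientable characteristic $p$-cover, with group $\pi_0$, to which no boundary curve or peripheral
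loop of a pseudo-Anosov piece of $\phi$ or $\psi$ lifts with degree one. Choose lifts
$F\in\cMod(X,*)$ of $f$ and $t\in\Mod(X,*)$ of $\phi$. Then $FtF^{-1}\in\ol{\pi_0}\,t'$ for some
lift $t'\in\Mod(X,*)$ of $\psi$. So $t$ and $t'$ induce classes on the cover which are conjugate
under $F$, and which have standard powers. Moreover, by Corollary~\ref{cor:two}, an automorphism of
$\wh\pi$ sending $\pi_0\cap\pi_1Y$ into $\pi$ sends $\pi_1Y$ into $\pi$.

So let $\phi$ and $\psi$ be standard. Let $\YY$ be the disjoint union of the interiors of the
pseudo-Anosov pieces of $\phi$, each end being compactified by a point. Let $\Sigma\subset\YY$ be
the set of ends and singularities. The other points are called \emph{regular} and are regarded as
points of $X$. We still write $\phi$ for the pseudo-Anosov homeomorphism of $\YY$, and
$R_m=R_m(\phi)$ for the finite set of regular fixed points of $\phi^m$.

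Each component of $\YY$ has a flat metric with cone angles at least $2\pi$, in which $\phi$
stretches horizontal segments by some $\lambda>1$ and contracts vertical ones by $\lambda$. As
there are no one-pronged points, $\phi$ is expansive: there is $\delta>0$ such that any two
distinct points are more than $\delta$ apart at some time.

The class $\phi^m$ has a representative $h$ which is the identity near the punctures, agrees with
the pseudo-Anosov map outside arbitrarily small neighbourhoods of $\Sigma\cup R_m$, and whose fixed
set is a finite disjoint union of connected subsurfaces $K$ (compare~\cite{JG}). To construct it,
slow the map down to the identity on a small disc or collar around each point of $\Sigma\cup R_m$;
where the derivative has negative eigenvalues, interpolate through rotations of angle in $(0,\pi]$.
Then realise the twists by maps of annuli without interior fixed points.

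Let $i(K)$ be the fixed point index of $K$, computed after truncating the cusps. The disc around a
point of $R_m$ has index $\pm1$. The other components are called \emph{exceptional}. Their number
is at most a constant $\kappa$ independent of $m$. The index of such a $K$ is $\chi(K)$ minus the
number of adjacent prongs, so
\begin{equation}\label{eq:neg}
i(K)\leq0\quad\text{if $K$ is exceptional.}
\end{equation}
We write $h'$ for the corresponding representative of $\psi^m$.

\subsection{Lefschetz sums}

Let $X^{(k)}$ be $X$ with $k$ new ordered punctures, and let $\xx=(x_1,\dots,x_k)$ be distinct
points in the interior of the fixed set of $h$. Moving $\xx$ to the new punctures by an isotopy of
$X$, we get from $h$ an element of $\Mod(X^{(k)})$, defined up to conjugation by $P_k(X)$. Let
$[h;\xx]$ be its orbit under conjugation by the closure of $P_k(X)$ in $\cMod(X^{(k)})$. By lifting
its elements, $\cMod(X)$ acts on such orbits. The orbit $[h;\xx]$ depends only on the components
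$K_j\ni x_j$. Put
\[
L_k(h)=\sum_{(K_1,\dots,K_k)}w(K_1,\dots,K_k)\,[h;\xx],\qquad
w(K_1,\dots,K_k)=\prod_{j=1}^k\bigl(i(K_j)-\#\{l<j:K_l=K_j\}\bigr).
\]

\begin{lem}\label{lem:lef}
For all $k$, one has $f\cdot L_k(h)=L_k(h')$.
\end{lem}

\begin{proof}
Let first $k=1$. Choose a lift $F$ of $f$, and representatives $g_K,g_{K'}\in\Mod(X,*)$ of the
terms of the two sums. For an open characteristic subgroup $\pi_0$ and $g\in\cMod(X,*)$, put
$\Lambda(g)=1-\operatorname{tr}(g\mid H_1(\pi_0;\Z_p))$. If $g$ lies over $\psi^m$, this is the
Lefschetz number of a lift of $h'$ to the cover. Counting its fixed points gives
\[
\Lambda(g)=\sum_{K'}i(K')\,\#\{u\in\pi/\pi_0:\ ug_{K'}u^{-1}\equiv g\bmod\ol{\pi_0}\}.
\]
Since $\Lambda(g)=\Lambda(F^{-1}gF)$, the same formula holds with $i(K)$ and $Fg_KF^{-1}$ in place
of $i(K')$ and $g_{K'}$. In both formulas, each nonzero cardinality is the order of the centraliser
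of $g$ in $\pi/\pi_0$. By compactness, for deep $\pi_0$ the terms which occur are exactly those
$\wh\pi$-conjugate to $g$. So the orbit of $g$ has the same coefficient in $f\cdot L_1(h)$ and in
$L_1(h')$.

Puncturing $K$ lowers its index by one. Hence $L_{k+1}(h)$ is obtained from $L_k(h)$ by replacing
$[h;\xx]$ with the image of $L_1(h|_{X\setminus\xx})$. The argument above applies on $X^{(k)}$. It
shows that this substitution depends only on $[h;\xx]$ and commutes with $f$. We conclude by
induction.
\end{proof}

\subsection{Quadrilaterals}

A \emph{rectangle} is an embedded closed Euclidean rectangle in $\YY\setminus\Sigma$ with
horizontal and vertical sides. Its \emph{core} is what remains after removing its left, right,
bottom and top thirds. A \emph{$k$-branch} from $U$ to $V$ is a restriction of $\phi^k$ sending a
full-height strip of $U$ onto a full-width strip of $V$. Branches can be composed, and a branch
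from $U$ to itself has a unique fixed point. If $U$ and $V$ lie in one component of $\YY$, there
are $k$-branches from $U$ to $V$ for all large $k$: by minimality of the horizontal foliation,
every long enough horizontal segment crosses $V$ through its core.

We write $D(x)$ for the multiplicity of a $2$-chain $D$ at a point $x$ outside $\partial D$.

\begin{lem}\label{lem:fried}
Let $U$ be a rectangle and $k$ large. There are a quadrilateral $Q\subset U$ containing the core of
$U$, with vertices in $R_{2k}$ and no vertical side, and a chain $v$ made of two of its sides, such
that $\phi^kv-v=\partial Q$.
\end{lem}

\begin{proof}
Take $k$-branches $S$ from the left third to the bottom third, and $S'$ from the right third to the
top third. Let $z_1,z_2,z_3,z_4$ be the fixed points of $S$, $SS'$, $S'$, $S'S$. They lie in the
four corners of $U$, in cyclic order. The segment $[z_1,z_4]$ lies in the domain of $S$ and is sent
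to $[z_1,z_2]$. The segment $[z_3,z_2]$ lies in the domain of $S'$ and is sent to $[z_3,z_4]$. Take
$v=\pm([z_1,z_4]+[z_3,z_2])$. No side is vertical, because a vertical segment contains at most one
periodic point.
\end{proof}

\begin{lem}\label{lem:sep}
For all large $m$ the following holds. Given distinct points $x\in R_m$ and $y\in R_m\cup\Sigma$,
there are a $1$-chain $v$ and a $2$-chain $D$ in $\YY\setminus\Sigma$ such that $v$ avoids $x$ and
$y$, the support of $\partial v$ is in $R_m$, and
\[
\phi^mv-v=\partial D,\qquad D(x)\neq D(y).
\]
\end{lem}

\begin{proof}
We may assume that the points of $\Sigma$ are more than $3\delta$ apart. Surround them by open
balls which, like their images, have diameter less than $\delta$. Cover the complement of the balls
by the cores of finitely many rectangles of diameter less than $\delta$. Fix also three disjoint
rectangles in each component of $\YY$. These choices do not depend on $m$.

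At some time, $x$ and $y$ are more than $\delta$ apart. If both are then in balls, they stay more
than $\delta$ apart up to and including the first time that one of them leaves its ball, and the
periodic point $x$ does leave, by expansiveness. The statement is invariant under $\phi$. So,
exchanging the roles of the points if necessary, we may assume that $x$ lies in the core of one of
our rectangles $U$ and that $y\notin U$.

Write $m=k+l$ with $k,l$ large. One of the three fixed rectangles in the component of $U$, say $V$,
avoids $\phi^kx$ and $\phi^ky$. Take $k$-branches $S_1,S_2$ from the left and right thirds of $U$
to $V$, and $l$-branches $S_1',S_2'$ from $V$ to the bottom and top thirds of $U$. Let
$z_{ij}\in R_m$ be the fixed point of $S_j'S_i$, and put
\[
v=[z_{11},z_{12}]-[z_{21},z_{22}],\qquad u=[z_{12},z_{22}]-[z_{11},z_{21}].
\]
These chains lie in $U$, outside its core, and $u+v=\partial D_U$ for a chain $D_U$ in $U$ of
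multiplicity $\pm1$ on the core. The chains $\phi^kv$ and $\phi^{-l}u$ lie in $V$ and their sum is
a cycle, so it bounds a chain $D_V$ in $V$. Hence $\phi^mv-v=\partial(\phi^lD_V-D_U)$. The chain
$\phi^lD_V$ avoids $x$ and $y$, and the lemma follows.
\end{proof}

\subsection{Matching the fixed points}

\begin{prop}\label{prop:match}
For all large $m$ there are tuples $\xx$ and $\xx'$ with $f\cdot[h;\xx]=[h';\xx']$, where $\xx$
consists of all the points of $R_m(\phi)$ and boundedly many exceptional points, and $\xx'$ of all
the points of $R_m(\psi)$ and boundedly many exceptional points.
\end{prop}

\begin{proof}
Call two entries $x,y$ of a tuple $\xx$ \emph{twins} if $h$ fixes a class
\[
\alpha\in H_1\bigl(\bar X\setminus(\xx\setminus\{x,y\}),\{x,y\};\Z_p\bigr)
\quad\text{with}\quad\partial\alpha=x-y.
\]
The elements of $\cMod(X^{(k)})$ fixing the new punctures act on these groups. So being twins
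depends only on $[h;\xx]$ and is preserved by $f$. Two entries in the same component $K$ are twins.
Two entries which are not twins do not become twins when the tuple is enlarged.

Suppose that $\xx$ contains $R_m$ and that its other entries are exceptional. Then no $x\in R_m$
has a twin $y$. Indeed, take $v$ and $D$ from Lemma~\ref{lem:sep}, using a point of $\Sigma$ in
place of $y$ if $y$ is exceptional. We may assume that the modifications near $\Sigma$ which define
$h$ avoid these chains. Then $v$ is a class in
$H_1(\bar X\setminus\{x,y\},\xx\setminus\{x,y\})$, and $hv-v=\partial D$. An invariant $\alpha$
would give $0=\alpha\cdot(hv-v)=\pm(D(x)-D(y))$, which is false.

Now consider the tuples with no twins and with nonzero weight $w$. They use each component at most
once, so they have a maximal length $k$, and their weight is $\prod i(K_j)$. Those of length $k$
use the discs around all points of $R_m$: otherwise we could append the missing points, by the
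previous paragraph. By~\eqref{eq:neg}, their weights therefore all have the sign of
\[
(-1)^{k-|R_m|}\prod_{x\in R_m}i(x).
\]
So no cancellation occurs, and each of their orbits has a nonzero coefficient in $L_k(h)$. Thus $k$
is the largest integer for which $L_k(h)$ contains an orbit without twins. By Lemma~\ref{lem:lef}
this integer is the same for $h'$, and $f$ sends a maximal term for $h$ to one for $h'$.
\end{proof}

Forgetting all entries but one, we get $f\cdot[h;x_j]=[h';x_j']$. We call $x_j$ and $x_j'$
\emph{partners}. If $\phi$ has a pseudo-Anosov piece then $|R_m(\phi)|$ is unbounded, hence so is
$|R_m(\psi)|$. This proves the first assertion of Theorem~\ref{thm:pA}.

\subsection{A homoclinic loop}

Passing to powers, we may assume that $Y$ contains a regular fixed point $a$ with positive
eigenvalues. Let $U$ be a rectangle centred at $a$, let $S$ be the $1$-branch from $U$ to $U$
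fixing $a$, and let $S'$ be a $k$-branch from the right third of $U$ to $U$. Let $o$ be the point
of the horizontal axis of $U$ which $S'$ sends to the vertical axis. The set
$O=\{a\}\cup\{\phi^jo:j\in\Z\}$ is compact, and $o$ is isolated in it. For $r\geq k$, let
$x_r\in R_r$ be the fixed point of $S^{r-k}S'$. Since $S$ is linear in the coordinates of $U$, we
see that $x_r\to o$, that the orbit of $x_r$ converges to $O$, and that for large $r$ the points
$\phi^jx_r$, $0<j<r$, are uniformly close to $O\setminus\{o\}$.

Take $a$ as base point, and let $t\in\Mod(X,*)$ be the class of $\phi$. View the elements of
$\Mod(X,*)$ as lifts of mapping classes to the universal cover. The lift of $\phi^k$ realising $S'$
inside the lift of $U$ at the base point is $t^kb$, for some $b\in\pi_1Y$. Hence
\begin{equation}\label{eq:class}
[\phi^r;x_r]\ \text{ is the orbit of }\ t^rb.
\end{equation}
The element $b$ is neither trivial nor peripheral in $Y$. Otherwise it would be trivial in $\YY$.
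Then, in the CAT(0) universal cover of its component, lifts of $a$ and $o$ would be joined both by
a horizontal and by a vertical geodesic.

\begin{lem}\label{lem:isolate}
There are quadrilaterals $Q_0,\dots,Q_s$ as in Lemma~\ref{lem:fried} such that, for large $r$:
\begin{enumerate}
\item[(i)] $x_r$ is interior to $Q_0$, the points $\phi^jx_r$ with $0<j<r$ avoid $Q_0$, and the
orbit of $x_r$ avoids $Q_1,\dots,Q_s$;
\item[(ii)] at most $r+1$ points of $R_r$ have an orbit which avoids the interiors of
$Q_1,\dots,Q_s$ and visits the interior of $Q_0$ at most once in $r$ steps.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $Q_0$ with $o$ in its interior and $Q_0\cap O=\{o\}$. Choose $L$ such that $\phi^jo$ is
within $\delta/4$ of $a$ for $|j|>L$. Let $\Omega$ be an open neighbourhood of $O\cup\Sigma$. If it
is small enough, then:
\begin{itemize}
\item by expansiveness, a regular orbit contained in $\Omega$ stays in the part near $O$;
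\item a point $x$ of that part is within $\delta/2$ of $a$, or $\phi^{-j}x$ is interior to $Q_0$
for some $|j|\leq L$;
\item $\phi^j(\Omega\cap Q_0)$ has diameter less than $\delta$ for $|j|\leq L$.
\end{itemize}
Two regular points with orbits in $\Omega$ which visit the interior of $Q_0$ at the same times thus
stay $\delta$-close, and are equal. It remains to cover $\YY\setminus\Omega$ by the interiors of
quadrilaterals $Q_1,\dots,Q_s$ disjoint from $O$.
\end{proof}

Put $D=Q_0+2(Q_1+\dots+Q_s)$. Each $Q_i$ comes with an integer $k_i$ and a chain $v_i$. Adding up
the chains $v_i+\phi v_i+\dots+\phi^{k_i-1}v_i$ with the same coefficients, we get a chain $\sigma$
with $\phi\sigma-\sigma=\partial D$. It consists of nonvertical segments with periodic endpoints.

\subsection{End of the proof of Theorem~\ref{thm:pA}}

\emph{Step 1: a homomorphism which detects the $x_r$.} Apply Proposition~\ref{prop:match} with a
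large common multiple $m_0$ of the $2k_i$. We get a surface $X_1\cong X\setminus\xx$, and a lift
$f_1\in\cMod(X_1)$ of $f$ conjugating the class of $h$ to that of $h'$. Let $\phi_1,\psi_1$ be the
squares of these classes. They are standard. The pseudo-Anosov part of $\phi_1$ is the map $\phi^e$
of $\YY$, where $e=2m_0$, with $\Sigma$ enlarged by $R_{m_0}$. Let $E,E'$ be the preimages of
$\gen{\phi_1},\gen{\psi_1}$ in $\Mod(X_1,*)$, that is, the groups of the mapping tori.

The endpoints of $\sigma$ are punctures of $X_1$, and
$\phi^e\sigma-\sigma=\partial(D+\phi D+\dots+\phi^{e-1}D)$. So this last $2$-chain and
$\sigma\times[0,1]$ form a locally finite $2$-cycle in the mapping torus of $\phi_1$. Intersection
with it is a homomorphism $\nu\colon E\to\Z$. For $x\in R_m(\phi_1)$, let $\nu(x)$ be its value on
the closed orbit of length $m$ through $x$. With the appropriate sign convention,
\[
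2\nu(x)=\sum_{j=1}^{2em}D(\phi^jx^+),
\]
where $x^+\neq x$ is very close to $x$ on the same vertical leaf. Indeed, twice the orbit of $x$ is
homotopic to the trajectory from $x^+$ to $\phi^{2em}x^+$, closed up by a short vertical segment
which misses $\sigma$. By Lemma~\ref{lem:isolate}, for large $m$ the function $\nu$ is nonnegative
on $R_m(\phi_1)$, is at most $1$ at no more than $em+1$ points, and satisfies $\nu(x_{em})=1$.

The homomorphism $\nu$ extends to $\wh{\pi_1X_1}\cdot E$ with values in $\Z_p$. Conjugating by a
lift $F_1$ of $f_1$, we get $\nu'\colon E'\to\Z_p$. Now apply Proposition~\ref{prop:match} to
$\phi_1$ and $\psi_1$. Partners have the same value under $\nu$ and $\nu'$.

\smallskip
\emph{Step 2: the orbits with $\nu'=1$.} Take a Markov partition for the pseudo-Anosov part of
$\psi_1$, with sides on the separatrices of the ends and singularities, none of which is interior
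to a rectangle. Each component of its transition graph is strongly connected and is not a single
cycle. The graph maps to the mapping torus, so $\nu'$ is an additive function on its cycles. A
regular periodic point lies on no separatrix, so it has a unique itinerary, and this closed walk is
homotopic to its orbit. Only boundedly many closed walks of each length code an end or a
singularity. So, among the based closed walks of length $m$:
\begin{enumerate}
\item[(a)] only boundedly many have $\nu'\notin\Z_{\geq0}$;
\item[(b)] only $O(m)$ have $\nu'\in\{0,1\}$.
\end{enumerate}

Let $c$ be a simple cycle, and $d$ a closed walk at a vertex of $c$ using an edge not in $c$. The
walk $c^jd$ has at least $j$ distinct rotations. By (a), $j\nu'(c)+\nu'(d)\in\Z_{\geq0}$ for all
large $j$, so $\nu'(c)\in\Z_{\geq0}$. Call $c$ \emph{null} if $\nu'(c)=0$. Distinct null cycles are
disjoint, since otherwise they would produce exponentially many walks with $\nu'=0$.

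A closed walk with $\nu'=1$ is, as a chain, the sum of null cycles and exactly one other simple
cycle. So it uses some edges lying on no null cycle, each once, and between these edges it runs
along null cycles. Suppose that it has two nonempty runs, along $c_1$ and $c_2$. For
$0\leq i\leq J$, insert $c_1^{\,i|c_2|}$ in the first and $c_2^{\,(J-i)|c_1|}$ in the second, where
$|c|$ is the length of $c$. We get $J+1$ walks of the same length, all of whose rotations are
distinct. This contradicts (b) for large $J$. Hence, up to rotation, the closed walks with $\nu'=1$
lie in finitely many families $\{c^jd:j\geq0\}$, with $c,d$ closed walks at a common vertex.

\smallskip
\emph{Step 3: passing to the limit.} Let $m$ run through the factorials. The point $x_{em}$ has
period $m$ under $\phi_1$, so some point of its orbit has a regular partner. Along a subsequence,
the itinerary of this partner is a rotation of $c^jd$, with $c,d$ fixed and $j|c|+|d|=m$. In
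particular $|c|$ divides $|d|$. Fill in the new punctures. Let $F$ be the image of $F_1$, and
regard $c,d$ as elements of $\Mod(X,*)$. By~\eqref{eq:class},
\[
F\,t^{em}b\,F^{-1}=g_m\,c^{(m-|d|)/|c|}d\;g_m^{-1},
\]
where $g_m\in\cMod(X,*)$ lies over $\cgen\psi$. We may assume that $g_m\to g$. As $m$ is a
factorial, $t^{em}$ and $c^{m/|c|}$ tend to $1$. So $g^{-1}F$ sends $b$ to $c^{-|d|/|c|}d$, which
belongs to $\pi$.

The element $g^{-1}F$ lies over $f\xi$ for some $\xi\in\cgen\phi$. Since $f\xi$ conjugates $\phi$
to $\psi$ and is discrete on $b$, it is discrete on all the curves $\phi^j(b)$. Finitely many of
them fill $Y$, and Proposition~\ref{prop:fill} ends the proof.\qed

\section{Braids which fix a subsurface}\label{sec:fix}

\subsection{Notations}

From now on $M$ and $p$ are as in Theorem~\ref{thm:general}. Let $M_0$ be the interior of $M$, and
$M_j=M_0\setminus\{z_1,\dots,z_j\}$. Let $n_0$ be the least $j$ with $\chi(M_j)<0$. It is $2$ for
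$\RP$, it is $1$ for the torus, the Klein bottle and the M\"obius band, and it is $0$ otherwise. A
superscript $+$ on a fundamental group denotes the subgroup of orientation-preserving loops. Let
$P_j^+\leq P_j(M)$ consist of the braids all of whose strands preserve orientation. It is normal in
$B_j(M)$, of index $1$ or $2^j$ in $P_j(M)$.

For $j>n_0$ and $\pi=\pi_1(M_{j-1},z_j)$, forgetting the last strand gives an exact sequence
\begin{equation}\label{eq:FN}
1\to\pi^+\to P_j^+\to P_{j-1}^+\to1.
\end{equation}
Pure braids act trivially on the span of the meridians of the $z_i$ in $H_1(\pi;\FF_p)$, and on the
quotient by this span. By~\eqref{eq:unip}, and as $\wh{\pi^+}$ has trivial centre, the sequence
remains exact after pro-$p$ completion. The group $P_{n_0}^+$ is free abelian, except for $\RP$
where it has order $2$. So $P_n^+$ is residually $p$-finite, and hence so is the group $G$ of
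Theorem~\ref{thm:general}. The same remark on homology shows that, for $n\geq n_0$, the map
$G\to\Mod(M_n)$ extends to $\wh G\to\cMod(M_n)$.

Let $W\subset M_0$ be a subsurface, not necessarily connected or essential, with no $z_i$ on its
boundary. Let $A_j=A_j(W)\leq P_j^+$ consist of the braids whose mapping class on $M_j$ has a
representative equal to the identity on $W$. A group $H$ is \emph{$p$-good} if $H\to\wh H$ induces
isomorphisms in cohomology for all discrete $\FF_p[[\wh H]]$-modules.

\begin{thm}\label{thm:fix}
Let $j\geq\max(n_0,1)$.
\begin{enumerate}
\item[(a)] The group $A_j$ is well embedded in $P_j^+$. It is $p$-good, of type $FP_\infty$ and of
finite virtual cohomological dimension.
\item[(b)] If $f\in\wh{P_j^+}$ is discrete on $W\cap M_j$, then $f\in P_j^+\,\ol{A_j}$.
\end{enumerate}
\end{thm}

\subsection{Pushing the last point}

Fix $j>n_0$ and put $z=z_j$, $\pi=\pi_1(M_{j-1},z)$. Cut $M_{j-1}$ along the components of
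$\partial W$ which are not contractible in $M_{j-1}$, and let $Y$ be the closure of the piece
containing $z$. The other components of $\partial W$ in $Y$ bound discs. Outside these discs, the
interior of $Y$ lies either in $W$ or in its complement. Call $Y$ \emph{rigid} if the first case
holds and $\pi_1Y$ is nonabelian.

\begin{lem}\label{lem:layers}
The map $A_j\to A_{j-1}$ is onto. Its kernel is trivial if $Y$ is rigid, and is $\pi_1^+Y$
otherwise.
\end{lem}

\begin{proof}
Represent an element of $A_{j-1}$ by a homeomorphism equal to the identity on $W$. It preserves
each component of the complement of $W$, and the orientation of each orientable one. So, after an
isotopy relative to $W$, it fixes $z$ and the local orientation at $z$. By the Birman exact
sequence it then represents a lift of our braid to $A_j$.

An element of the kernel preserves $Y$, so it normalises $\pi_1^+Y$. This is the group of an
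essential subsurface of an orientable surface with group $\pi^+$, so it is its own normaliser in
$\pi^+$. If $Y$ is rigid, the element even centralises $\pi_1Y$, so it is trivial.

Conversely, let $Y$ be nonrigid. If $Y$ meets $W$ only in its boundary and in the discs, take the
maximal such disc containing $z$, or a small disc if there is none. Pushing it along
orientation-preserving loops of $Y$ which avoid the other discs gives $\pi_1^+Y\subset A_j$.
Otherwise $Y$ is an annulus, a punctured disc or a M\"obius band. A full rotation of $Y$, damped in
a collar outside $W$, is an element of $A_j$ generating $\pi_1^+Y$.
\end{proof}

\begin{lem}\label{lem:push}
If $\gamma\in\wh{\pi^+}\subset\wh{P_j^+}$ is discrete on $W\cap M_j$, then
$\gamma\in\pi^+\,\ol{\pi_1^+Y}$. If moreover $Y$ is rigid, then $\gamma\in\pi^+$.
\end{lem}

\begin{proof}
Let $\Pi=\pi_1M_j$, based near $z$, let $\mu\in\Pi$ be the meridian of $z$, and let
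$q\colon\wh\Pi\to\wh\pi$ be the projection. The class $\gamma$ has a lift
$F_1\in\operatorname{Aut}(\wh\Pi)$ which fixes $\mu$ and induces conjugation by $\gamma$ on
$\wh\pi$. Composing with conjugation by a lift of $\gamma^{-1}$, we get a lift $F_0$ with $qF_0=q$.

The first assertion is clear if $\ol{\pi_1Y}$ has finite index in $\wh\pi$, so assume that it does
not. Let $\alpha_i\in\pi_1(Y\setminus\{z\})$ represent the boundary curves and the punctures of $Y$.
Each $q(\alpha_i)$ is a nontrivial element of $\pi^+$. We have
$F_0(\alpha_i)=v_i\alpha_i'v_i^{-1}$ with $\alpha_i'\in\Pi$. Applying~\eqref{eq:paris} in $\pi^+$
and conjugating $\alpha_i'$ in $\Pi$, we may assume that $q(v_i)\in\cgen{q(\alpha_i)}$. Then
$\alpha_i'\alpha_i^{-1}$ is a product of conjugates $u\mu^{\pm1}u^{-1}$ with $u\in\Pi$. Let
$\omega_i\in\Z[\pi]$ be the sum of the corresponding terms $\pm q(u)$.

Let $\Theta$ be a finite $p$-quotient of $\pi$ through which the orientation character
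$\varepsilon$ factors. It defines an orientable cover of $M_j$, whose homology with coefficients in
$\Q_p$ is a $\Theta$-module on which $F_0$ acts $\Theta$-linearly. If $d_i$ is the order of
$\alpha_i$ in $\Theta$, then
\[
F_0[\mu]=\gamma^{-1}[\mu],\qquad
F_0[\alpha_i^{d_i}]=[\alpha_i'^{\,d_i}]
=[\alpha_i^{d_i}]+(1+\alpha_i+\dots+\alpha_i^{d_i-1})\,\omega_i[\mu].
\]
Let $\Theta_Y$ be the image of $\pi_1Y$, and $\theta=\sum_{g\in\Theta_Y}\varepsilon(g)g$. The ends
of a component of the preimage of $Y\setminus\{z\}$ sum to zero in homology. With the $\alpha_i$
suitably oriented, this reads
\[
\theta[\mu]+\sum_i d_i^{-1}\theta[\alpha_i^{d_i}]=0.
\]
Apply $F_0$ and subtract. Since $\theta\alpha_i=\theta$, we get
$\theta(\gamma^{-1}-\omega)[\mu]=0$, where $\omega=1-\sum\omega_i$ does not depend on $\Theta$. Any
proper subfamily of $(g[\mu])_{g\in\Theta}$ is linearly independent, and
$\theta(\gamma^{-1}-\omega)$ is supported on boundedly many cosets of $\Theta_Y$. So for large
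$\Theta$ we have $\theta\gamma^{-1}=\theta\omega$, and the image of $\gamma^{-1}$ lies in
$\Theta_Y\cdot\operatorname{supp}\omega$. Hence
$\gamma\in\pi\,\ol{\pi_1Y}=\pi\,\ol{\pi_1^+Y}$, which gives the first assertion.

Now let $Y$ be rigid. For some $v\in\wh\Pi$, the map $u\mapsto vF_1(u)v^{-1}$ sends
$\pi_1(Y\setminus\{z\})$ into $\Pi$. Applying~\eqref{eq:paris} to $\mu$ gives $q(v)\in\pi$. So
$\gamma$ conjugates $\pi_1^+Y$ into $\pi^+$, and $\gamma\in\pi^+\cgen g$ for every nontrivial
$g\in\pi_1^+Y$. Take $g$ simple in the orientable surface with group $\pi^+$. We may assume that
$\gamma=g^s$. Let $\pi_0$ be the last term of the mod $p$ derived series of $\pi^+$ containing $g$.
The class $[g]\in H_1(\pi_0;\Z)$ is nonzero and represented by a simple curve, so it is primitive.
Take $k\neq1$ in the commutator subgroup of $\pi_0\cap\pi_1Y$. Then $g^s=uk^t$ with $u\in\pi_0$ and
$t\in\Z_p$. So $s[g]=[u]$ is integral, and $s\in\Z$.
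\end{proof}

\subsection{Proof of Theorem~\ref{thm:fix}}

We argue by induction, starting at $j=n_0$. There is nothing to prove when $P_{n_0}^+$ is trivial
or of order $2$. For the torus and the M\"obius band, $P_1^+$ acts trivially on $M_1$, so
$A_1=P_1^+$.

For the Klein bottle, with group $\gen{a,b\mid aba^{-1}b}$, one has $P_1^+=\gen{a^2,b}\cong\Z^2$.
The element $a^2$ acts trivially on $M_1$, and $b$ acts on $H_1(M_1)=\Z[a]\oplus\Z[b]$ by
$[a]\mapsto[a]\pm2[b]$, $[b]\mapsto[b]$. Suppose that every loop of $W$ has $a$-exponent zero. Then
the noncontractible components of $\partial W$ are parallel to $b$ in $M_0$, and the two
constructions of Lemma~\ref{lem:layers} give $b\in A_1$, so $A_1=P_1^+$. Otherwise $W\cap M_1$
contains a simple curve with $a$-exponent $1$ or $2$. Its homology class shows that
$A_1=\gen{a^2}$, and that $b^s$ can be discrete on $W\cap M_1$ only if $4s\in\Z$. As $s\in\Z_2$,
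this forces $s\in\Z$.

Let $j>n_0$. The group of a connected essential subsurface of an orientable surface is well
embedded \cite[Propositions 3.1, 3.2 and 3.8]{W}. So, by Lemma~\ref{lem:layers}, $A_j$ is an
extension of $A_{j-1}$ by a well embedded subgroup $H$ of $\pi^+$. Compare the exact sequence
$\wh H\to\wh{A_j}\to\wh{A_{j-1}}\to1$ with the completion of~\eqref{eq:FN}. A diagram chase shows
that $\wh H\to\wh{A_j}$ is injective and that $A_j$ is well embedded. The group $H$ is free of
finite rank or an orientable surface group, so it is $p$-good. The Hochschild--Serre spectral
sequence, as in \cite[I.2.6]{Se}, shows that $A_j$ is $p$-good. The finiteness conditions pass to
$A_j$ too, and (a) follows.

For (b), the image of $f$ lies in $P_{j-1}^+\ol{A_{j-1}}$ by induction. The hypothesis is unchanged
if we multiply $f$ on the left by $P_j^+$ or on the right by $\ol{A_j}$. Since $A_j\to A_{j-1}$ is
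onto, we may assume that $f\in\wh{\pi^+}$. Lemmas~\ref{lem:layers} and~\ref{lem:push} then give
$f\in\pi^+\ol H$.\qed

\section{The general case}\label{sec:general}

The group $B_1(\RP)$ has order $2$, so we assume $n\geq n_0$. We put $X=M_n$ and $\pi=\pi_1X$.

\subsection{Multitwists}

By a \emph{multitwist} we mean a product of nonzero powers of Dehn twists about disjoint, pairwise
nonisotopic, two-sided curves of $X$, none bounding a disc, a punctured disc or a M\"obius band.

\begin{prop}\label{prop:twist}
Let $T$ be a multitwist and $f\in\wh{P_n^+}$. If $T'=fTf^{-1}$ lies in $\Mod(X)$, then $f$ is
discrete on each curve of $T$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:pA} applied to $f^{-1}$, the class $T'$ has no pseudo-Anosov piece. Passing to
powers, we may assume that it is a multitwist. Let $F$ be a lift of $f$ inducing the identity on
$\wh{\pi_1M}$.

Let $X'$ be an orientable characteristic $p$-cover, and $V,V'\subset H_1(X';\Q_p)$ the spans of the
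elevations of the curves of $T$ and $T'$. We claim that $F(V)=V'$. Suitable powers of lifts of $T$
and $T'$ are multitwists $\tilde T,\tilde T'$ about all these elevations, conjugate under $F$. The
sum $L_1(\tilde T)$ has one term for each complementary piece $K$, with coefficient $\chi(K)<0$.
Let $\mathcal E\subset\cMod(X',*)$ be the union of the orbits occurring in it. By
Lemma~\ref{lem:lef}, $F$ conjugates $\mathcal E$ to the corresponding set for $\tilde T'$. Now
$\tilde T$ acts trivially on homology modulo $V$, and suitable representatives for the pieces on
the two sides of an elevation differ by a nonzero power of that elevation. So $V$ is the span of
the classes of the elements $g_1g_2^{-1}$, with $g_1,g_2\in\mathcal E$. The claim follows.

Let $c$ be a curve of $T$ and $g=F(c)$. Choose an open characteristic $\pi_0\subset\pi^+$ with
$g\notin\ol{\pi_0}$, and let $d$ be the exponent of $\pi/\pi_0$. Suppose that $\cgen g$ contains no
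conjugate of $c'^{\,d}$, for any curve $c'$ of $T'$. By compactness the same holds for
$H=\ol{\pi_{00}}\,\cgen g$, for some open characteristic $\pi_{00}\subset\pi_0$. In the orientable
cover defined by $H$, all elevations of the curves $c'$ then have degree divisible by $d$, so they
lie in $\pi_0$. By the claim for $\pi_{00}$, the class of $g$ in $H_1(H;\Z_p)$ lies in their
$\Q_p$-span. The span of disjoint simple curves is a direct summand of the integral homology, so
this class lies in their $\Z_p$-span. But $H\to\pi/\pi_0$ has cyclic image, and kills the
elevations without killing $g$. This is a contradiction. So $g$ commutes with a conjugate of some
$c'^{\,d}$. By~\eqref{eq:paris}, it is conjugate to $c'^{\,u}$ for some $u\in\Z_p$.

It remains to see that $u\in\Z$. We choose a regular orientable $p$-cover $M'$ of $M$ to which $c$
lifts. If $c$ is not contractible in $M$, use the last term of the mod $p$ derived series of
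$\pi_1^+M$ containing $c$. Then $F[c]=[c]$ is a primitive integral class in $H_1(M')$. If $c$
bounds a disc in $M$, use any such cover of degree at least $2$, and remove the preimages of the
$z_i$. In the homology of this surface, $[c]$ is up to sign the sum of a nonempty proper set of
meridians. So is $F[c]$, which is again a primitive integral class. In both cases, if $d'$ is the
order of $c'$ in the deck group, $F[c]$ is $u/d'$ times the class of an elevation of $c'$. That
class is primitive or zero, so $u=\pm d'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

The kernel of $B_n(M)\to\Mod(X)$ is the image of $\pi_1\operatorname{Homeo}(M_0)$, and is central.
It is trivial if $\chi(M)<0$, has order $2$ for $\RP$, and otherwise embeds in $H_1(M;\Z)$ by the
total class of the strands. Therefore:
\begin{equation}\label{eq:centre}
\text{if two braids $\alpha_1,\alpha_2$ commute in $\Mod(X)$, then $\alpha_1^2$ commutes with
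$\alpha_2$ in $B_n(M)$.}
\end{equation}

Let $\beta\in G$ and $f\in\wh G$ with $f\beta f^{-1}\in G$. We are free to multiply $f$ on the left
by $G$ and on the right by $\ol{C_G(\beta)}$. Some power $\beta^m\in P_n^+$, $m\geq1$, has mapping
class
\[
\phi=T\prod_Y\phi_Y .
\]
Here $Y$ runs over the pseudo-Anosov pieces, $\phi_Y$ is supported in $Y$, and $T$ is a multitwist
about the canonical reduction curves adjacent to no such piece. Let $W_0$ be the union of the $Y$,
and $W$ the union of $W_0$ with annuli around the curves of $T$. Filling in the $z_i$, we regard
them as subsurfaces of $M_0$. They are preserved by $\beta$, up to isotopy in $X$.

\begin{lem}\label{lem:partial}
For each orbit $\mathcal O$ of pseudo-Anosov pieces under $\beta$, there are
$\beta_{\mathcal O}\in C_G(\beta)$ and $e\geq1$ such that $\beta_{\mathcal O}$ is supported in the
pieces of $\mathcal O$ and agrees with $\phi^e$ on each, up to boundary twists.
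\end{lem}

\begin{proof}
Let $Y\in\mathcal O$. We first find a pure braid $\beta_Y$ whose class is a positive power of
$\phi_Y$ times twists about $\partial Y$. By the Birman exact sequence, we need such a product to
be trivial in $\Mod(M_0)$. This group is finite for $\RP$, the M\"obius band and the Klein bottle.
In the other cases, let $Y^+$ be $Y$ together with its marked points and the discs of $M_0$ bounded
by its boundary curves. On $Y^+$, the maps $\phi$ and $\phi_Y$ are isotopic. If $Y^+$ is a disc, a
punctured disc, an annulus or a M\"obius band, then $\phi_Y$ is a product of boundary twists on it.
Otherwise $\pi_1Y^+$ is its own normaliser in $\pi_1M$. As $\phi$ is trivial in $\Mod(M_0)$, it
induces an inner automorphism of $\pi_1Y^+$, and again $\phi_Y$ is a product of boundary twists on
$Y^+$.

The classes of the $\beta^i\beta_Y\beta^{-i}$, $0\leq i<m$, commute with each other: two of them
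have disjoint supports or differ by boundary twists. Conjugation by $\beta$ permutes them
cyclically. By~\eqref{eq:centre}, we can take for $\beta_{\mathcal O}$ the square of their product.
\end{proof}

\emph{The pseudo-Anosov pieces.} Let $Y\in\mathcal O$. By Theorem~\ref{thm:pA}, $f\phi^s$ is
discrete on $Y$ for some $s\in\Z_p$. It conjugates $\beta$ into $\Mod(X)$, so it is discrete on all
pieces of $\mathcal O$. Write $s=s_0+es_1$ with $s_0\in\Z$, $s_1\in\Z_p$. Then
$f\beta_{\mathcal O}^{s_1}$ is discrete on these pieces, and acts like $f$ on the others. Doing
this for each orbit, we may assume that $f$ is discrete on $W_0\cap X$, and also that
$f\in\wh{P_n^+}$. By Theorem~\ref{thm:fix}(b), we may assume that $f\in\ol{A_n(W_0)}$.

\smallskip
\emph{The twists.} Now $f$ commutes with each $\phi_Y$, so $fTf^{-1}\in\Mod(X)$. By
Proposition~\ref{prop:twist}, $f$ is discrete on $W\cap X$. By Theorem~\ref{thm:fix}(b) again, we
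may assume that $f\in\ol A$, where $A=A_n(W)$.

\smallskip
\emph{The periodic part.} We use the following theorem of Boggi and Zalesskii
\cite[Corollary~B]{BZ2}. Let $E$ be a residually $p$-finite, $p$-good group of finite virtual
cohomological dimension, whose cohomology groups with finite coefficients are finite. If $t\in E$
has $p$-power order, then its conjugacy class is closed in $E$, and
$C_{\wh E}(t)=\ol{C_E(t)}$.

The braid $\beta$ normalises $A$. Since $\phi$ is supported in $W$, statement~\eqref{eq:centre}
shows that $\beta^{2m}$ centralises $A$. Let $r$ be the largest power of $p$ dividing $2m$. Then
$\beta^r\in\cgen{\beta^{2m}}$ centralises $A$ too. So we can form $E=A\rtimes\gen t$, where $t$ has
order $r$ and acts as $\beta$. By Theorem~\ref{thm:fix}(a), $E$ satisfies the hypotheses above, and
$\wh E=\ol A\rtimes\gen t$. The element $f\beta f^{-1}\beta^{-1}$ lies in $\ol A\cap G=A$, so
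\[
ftf^{-1}=(f\beta f^{-1}\beta^{-1})\,t\in E.
\]
Hence $ftf^{-1}=ata^{-1}$ for some $a\in A$, and
$a^{-1}f\in\ol A\cap\ol{C_E(t)}=\ol{C_A(\beta)}$. Thus $f\in G\,\ol{C_G(\beta)}$. Together with
Lemma~\ref{lem:C}, this proves Theorems~\ref{thm:general} and~\ref{thm:main}.\qed

\subsection{The other primes and subgroups}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Theorem~\ref{thm:general} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. Assume
(i). In $P_n(N)$, the full twist of two adjacent strands is nontrivial and conjugate to its inverse
(see~\cite{Go}, or relation $(\mathrm d_2)$ in~\cite{BG}). It dies in every quotient of odd order,
so $p=2$.

Suppose that $G/P_n(N)$ contains an element of odd prime order $l$. Lift it to a braid $\rho\in G$
which rotates disjoint discs, each containing $l$ marked points, by $2\pi/l$. Let $\tau$ be the
full twist of two adjacent points in one of these discs. Then $\tau$ commutes with $\rho^l$. It
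does not commute with $\rho$, which moves the curve of $\tau$ to a nonisotopic one. But
$\rho\in\cgen{\rho^l}$ in the pro-$2$ completion of $G$, so the commutator of $\rho$ and $\tau$
dies there. This contradicts (i).
\end{proof}

\end{document}
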